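\documentclass{amsart}

\usepackage{amsmath,amstext,amsfonts,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\Sg}{{\mathcal S}}
\newcommand{\dd}{{\mathbf d}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title[Linear-fractional composition $C^*$-algebras]{The composition operators in a linear-fractional composition $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\F$ be any family of linear-fractional self-maps of the unit disk. We determine all analytic self-maps $\psi$ for which $C_\psi$ belongs to the unital $C^*$-algebra generated on $H^2$ by the compact operators and the operators $C_\varphi$, $\varphi\in\F$. No regularity is assumed of $\psi$, and the answer does not change when the shift is adjoined. For a single generator this settles a question of Kriete, MacCluer and Moorhouse. The proof includes an exact formula, in terms of Clark measures, for the essential norm of the difference between $C_\psi$ and a sum of composition operators whose linear-fractional symbols osculate $\psi$.
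\end{abstract}

\maketitle

\section{Introduction}

Every analytic self-map $\psi$ of the open unit disk $\D$ gives a bounded operator $C_\psi f=f\circ\psi$ on the Hardy space $H^2$. In this paper $\F$ is an arbitrary set of non-constant linear-fractional self-maps of $\D$; it may be infinite and it may contain automorphisms. We study the unital $C^*$-algebras
$$
\C(\F)=C^*(\{C_\varphi:\varphi\in\F\},\K)\quad\mbox{and}\quad \A(\F)=C^*(\{C_\varphi:\varphi\in\F\},T_z),
$$
where $\K$ is the ideal of compact operators and $T_z$ is the shift. The second algebra contains the first, as well as the Toeplitz operators $T_f$ with $f$ continuous on the unit circle $\T$. For various $\F$, the quotients of these algebras by $\K$ have been described by Kriete, MacCluer and Moorhouse \cite{kmm}, \cite{kmm2}, \cite{kmm3}, Jury \cite{j}, \cite{j2}, Quertermous \cite{q}, and Sarvestani and Amini \cite{sa}. We write $\equiv$ for equality modulo compact operators and $[T]$ for the coset of $T$.

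Let $F(\psi)$ be the set of points of $\T$ at which $\psi$ has a finite angular derivative. For $\zeta$ in $F(\psi)$ we call
$$
\dd=(\zeta,\eta,\lambda),\qquad \eta=\psi(\zeta),\quad \lambda=1/|\psi'(\zeta)|,
$$
a {\it contact triple} of $\psi$. The map $\kappa_\zeta(z)=i(\zeta+z)/(\zeta-z)$ carries $\D$ onto the upper half-plane $\Pi$, and the Julia--Carath\'eodory theorem \cite{cmbook} gives
\begin{equation}\label{remainder}
\kappa_\eta\circ\psi\circ\kappa_\zeta^{-1}(w)=\lambda w+R(w),
\end{equation}
where $\im R\geq 0$ and $R(w)/w\to0$ as $w\to\infty$ nontangentially. We call $R$ the {\it remainder} of $\psi$ at $\zeta$. The linear-fractional self-maps having the contact triple $\dd$ are those with constant remainder,
$$
\beta_{\dd,b}=\kappa_\eta^{-1}\circ(\lambda\kappa_\zeta+b),\qquad \im b\geq0,
$$
and $\beta_{\dd,b}$ is an automorphism exactly when $b$ is real.

The Krein adjoint of a linear-fractional self-map $\varphi$ is the self-map $\sigma_\varphi(z)=1/\overline{\varphi^{-1}(1/\overline z)}$. Cowen's formula \cite{cow} states that
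\begin{equation}\label{cowen}
C_\varphi^*=T_{g_1}C_{\sigma_\varphi}T_{g_2}^*
\end{equation}
for certain $g_1,g_2$ analytic on the closed disk. Let $\Sg$ be the semigroup, with identity, generated under composition by the members of $\F$ and their Krein adjoints. A triple will be called {\it admissible} if it is a contact triple of some non-automorphism in $\Sg$.

Kriete, MacCluer and Moorhouse \cite{kmm2} asked which composition operators belong to $\C(\{\varphi\})$ when $\varphi$ is a non-automorphism taking a point $\zeta$ of $\T$ to a different point $\eta$ of $\T$. They proved that if $C_\psi\neq I$ belongs, then the contact triples of $\psi$ are admissible, and $C_\psi$ is compact if there are none \cite[Theorems 1 and 2]{kmm2}. They answered the question for linear-fractional $\psi$, and for maps which continue analytically across the points of a finite set $F(\psi)$ and stay away from $\T$ elsewhere \cite[Theorems 5 and 9]{kmm2}. For $\zeta=\eta$, Quertermous \cite[Section 3]{q} obtained the necessity of admissibility and the answer for linear-fractional $\psi$. The known sufficient conditions for other $\psi$ rest on work of Kriete and Moorhouse \cite{km} (see also \cite[Theorem 7.6]{blns} and \cite{bourdon}), which requires finitely many contact points and a Taylor expansion at each.

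We answer the question for every $\psi$ and every $\F$. The right substitute for a Taylor expansion is the following. Say that $\psi$ is {\it osculated} at $\zeta\in F(\psi)$ if there is a number $b$ with $\im b>0$ such that the boundary values of the remainder satisfy
\begin{equation}\label{osc}
\lim_{x\to\pm\infty}\big|\{t\in[x,x+1]:|R(t)-b|>\delta\}\big|=0\quad\mbox{for every }\delta>0.
\end{equation}
Here $|\cdot|$ is Lebesgue measure. In this case $\beta_\zeta=\beta_{\dd,b}$ is the {\it osculating map} of $\psi$ at $\zeta$. On the circle, (\ref{osc}) says that $\psi(z)-\beta_\zeta(z)=o(|z-\zeta|^2)$ outside a set of vanishing density, the density being measured in arcs whose length is the square of their distance from $\zeta$. If $\psi$ is analytic at $\zeta$, then $R$ has a limit at infinity, and $\psi$ is osculated precisely when it has order of contact two in the sense of \cite{kmm2}.

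Our main result, Theorem~\ref{main}, is that for a non-automorphism $\psi$, membership of $C_\psi$ in either $\C(\F)$ or $\A(\F)$ is equivalent to the following three conditions together:
\begin{itemize}
\item[(i)] no Clark measure of $\psi$ has a singular continuous part;
\item[(ii)] $\psi$ is osculated at each point of $F(\psi)$;
\item[(iii)] each contact triple of $\psi$ is admissible.
\end{itemize}
When they hold, $[C_\psi]$ is the sum of the possibly infinite series $\sum_{\zeta\in F(\psi)}[C_{\beta_\zeta}]$. On the way we extend the essential norm formula of Cima and Matheson \cite{cm} to the differences between $C_\psi$ and partial sums of this series. When only (i) fails, this gives the exact distance from $C_\psi$ to the algebra. The examples at the end show that $C_\psi$ can belong to the algebra although $\psi$ is continuous on no arc, and that the boundary condition (\ref{osc}) cannot be replaced by asymptotics inside horodisks.

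\section{Necessary conditions}

Let $m$ be normalized arc length on $\T$ and regard $H^2$ as a subspace of $L^2=L^2(m)$. For a bounded function $f$ on $\T$, the product $fC_\psi$ is an operator from $H^2$ to $L^2$. The essential norm $\|T\|_e$ of an operator $T:H^2\to L^2$ is its distance from the compact operators; if $T$ maps into $H^2$ this is the usual essential norm. If $e_n\to0$ weakly and $\|e_n\|\leq1$, then $\limsup\|Te_n\|\leq\|T\|_e$.

Put $P_z(\xi)=(1-|z|^2)/|\xi-z|^2=\im\kappa_\xi(z)$. The {\it Clark measures} of $\psi$ are the positive measures $\mu_\alpha$, $\alpha\in\T$, defined by
$$
P_{\psi(z)}(\alpha)=\int_\T P_z\,d\mu_\alpha,\qquad z\in\D.
$$
Their use for composition operators goes back to Sarason \cite{sarason}; the facts we need are in \cite[Chapter 9]{cmr}. The total mass $\mu_\alpha(\T)=P_{\psi(0)}(\alpha)$ is continuous in $\alpha$. The Lebesgue decomposition is
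$$
d\mu_\alpha=h_\alpha\,dm+d\mu_\alpha^s,\qquad h_\alpha=\frac{1-|\psi|^2}{|\alpha-\psi|^2},
$$
and we write $\mu_\alpha^{sc}$ for the non-atomic part of $\mu^s_\alpha$. The measure $\mu_\alpha$ has an atom of mass $\lambda$ at $\zeta$ if and only if $(\zeta,\alpha,\lambda)$ is a contact triple of $\psi$. If $\psi$ is linear-fractional, $\mu_\alpha^s$ is carried by $\{\xi\in\T:\psi(\xi)=\alpha\}$, which has at most one point.

By a {\it linear-fractional sum} we mean an operator
$$
B=\sum_\beta f_\beta C_\beta:H^2\to L^2,
$$
where $\beta$ runs over the linear-fractional self-maps of $\D$, each $f_\beta$ is in $C(\T)$, and only finitely many $f_\beta$ are non-zero. The sum is {\it supported in} $\Sg$ if $f_\beta=0$ for $\beta\notin\Sg$. Our first lemma collects relations known from \cite{kmm} and \cite{j}.

\begin{lemma}\label{dense}
If $T\in\A(\F)$, there are linear-fractional sums $B$ supported in $\Sg$ with $\|T-B\|_e$ arbitrarily small.
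\end{lemma}

\begin{proof}
We claim that $C_\beta T_g\equiv T_{g\circ\beta}C_\beta$ for linear-fractional $\beta$ and $g\in C(\overline\D)$. Since $T_fT_g\equiv T_{fg}$ for continuous symbols, the functions $g$ with this property form a closed algebra, which contains $1$ and $z$. From $T_zT_{\overline z}\equiv I$ we get $T_\beta C_\beta T_{\overline z}\equiv C_\beta$, and hence $T_{|\beta|^2}C_\beta T_{\overline z}\equiv T_{\overline\beta}C_\beta$. The operator $(1-|\beta|^2)C_\beta$ is Hilbert--Schmidt, because $\sum_n\|(1-|\beta|^2)\beta^n\|^2\leq1$. So $T_{|\beta|^2}C_\beta\equiv C_\beta$, the algebra contains $\overline z$, and the claim follows.

The linear span of $\K$ and the operators $T_fC_\beta$, with $f\in C(\T)$ and $\beta\in\Sg$, is therefore an algebra. By (\ref{cowen}) it contains the generators of $\A(\F)$ and their adjoints, so its closure contains $\A(\F)$. Finally, $T_fC_\beta-fC_\beta$ is compact, since Hankel operators with continuous symbols are compact.
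\end{proof}

We bound $\|C_\psi-B\|_e$ from below with three families of test functions. The first consists of the normalized kernels $k_a(z)=\sqrt{1-|a|^2}/(1-\overline az)$, and the computation is essentially that of \cite{cm}.

\begin{lemma}\label{radial}
Let $\alpha\in\T$. As $r\uparrow1$, the measures $|k_{r\alpha}\circ\psi|^2dm$ converge weak-$*$ to $\mu_\alpha^s$. If $B$ is a linear-fractional sum and $Z$ is the finite set of $\xi\in\T$ such that $\beta(\xi)=\alpha$ for some $\beta$ with $f_\beta\neq0$, then
\begin{equation}\label{lb1}
\|C_\psi-B\|_e^2\geq\mu_\alpha^s(\T\setminus Z)\geq\mu_\alpha^{sc}(\T).
\end{equation}
\end{lemma}

\begin{proof}
On $\T$ we have
$$
|k_{r\alpha}\circ\psi|^2=\frac{1-r^2|\psi|^2}{|\alpha-r\psi|^2}-\frac{r^2(1-|\psi|^2)}{|\alpha-r\psi|^2}.
$$
The first term is the density of a measure with Poisson integral $P_{r\psi(z)}(\alpha)$, and these measures converge weak-$*$ to $\mu_\alpha$. The second term tends to $h_\alpha$ almost everywhere and is at most $h_\alpha$, because $|\alpha-r\psi|^2\geq r|\alpha-\psi|^2$. This proves the first assertion.

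Let $g$ be continuous, with $0\leq g\leq1$ and $g=0$ on $Z$. The first assertion, applied to each $\beta$, shows that $\int g|Bk_{r\alpha}|^2dm\to0$. Since $k_{r\alpha}\to0$ weakly,
$$
\int g\,d\mu_\alpha^s=\lim_{r\uparrow1}\int g\,|(C_\psi-B)k_{r\alpha}|^2dm\leq\|C_\psi-B\|_e^2.
$$
Now let $g$ increase to the indicator function of $\T\setminus Z$.
\end{proof}

The next lemma is a pointwise variant of the isolation estimates of Berkson \cite{b} and Shapiro and Sundberg \cite{ss}.

\begin{lemma}\label{auto}
Let $B$ be a linear-fractional sum and $\gamma$ an automorphism of $\D$. Put $f=f_\gamma$ if $\psi\neq\gamma$, and $f=f_\gamma-1$ if $\psi=\gamma$. Then
$$
|f(\xi)|^2\leq|\gamma'(\xi)|\,\|C_\psi-B\|_e^2,\qquad\xi\in\T.
$$
\end{lemma}

\begin{proof}
If $\theta$ is a self-map different from $\gamma$, then $|\overline\gamma\theta|\leq1$ and $\overline\gamma\theta\neq1$ almost everywhere on $\T$. So for $p$ in the disk algebra,
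$$
\frac1N\sum_{n=1}^N\overline\gamma^{\,n}\,(B-C_\psi)(z^np)\longrightarrow f\cdot(p\circ\gamma)
$$
boundedly almost everywhere. As $z^np\to0$ weakly, we get $\|f\cdot(p\circ\gamma)\|\leq\|C_\psi-B\|_e\|p\|$. Take $p=k_{r\gamma(\xi)}$ and apply the first assertion of Lemma~\ref{radial} to $\gamma$.
\end{proof}

The third family moves tangentially. MacCluer \cite{mac} tested adjoints on kernels along rays, and Kriete and Moorhouse \cite[Lemma 5.9]{km} did so along horocycles. We apply the operator itself to similar test functions and keep the resulting boundary functions, in the manner of the method of limit operators. Let $\mathcal R$ be the linear span of the functions $1/(w-\overline v)$, $v\in\Pi$, with the norm of $L^2(\R)$. It is dense in the Hardy space of $\Pi$. For $\Phi\in\mathcal R$, both $\Phi(w)$ and $w\Phi(w)$ are bounded on $\overline\Pi$.

\begin{lemma}\label{blowup}
Let $\dd=(\zeta,\eta,\lambda)$ be a contact triple of $\psi$, with remainder $R$. Let $B$ be a linear-fractional sum, and put $c_b=f_{\beta_{\dd,b}}(\zeta)$ for $\im b\geq0$. If $\Phi\in\mathcal R$ and $N>0$, then
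\begin{multline*}
\limsup\left\|\Phi\Big(t+\frac{R(x+yt)}{\lambda y}\Big)-\sum_bc_b\,\Phi\Big(t+\frac b{\lambda y}\Big)\right\|_{L^2((-N,N),dt)}\\
\leq\lambda^{-1/2}\|C_\psi-B\|_e\|\Phi\|,
\end{multline*}
where $x$ is real, $y>0$, and the limit is taken as $|x|\to\infty$ and $y/|x|\to0$.
\end{lemma}

\begin{proof}
Define $e_{x,y}\in H^2$ and $W_{x,y}:L^2\to L^2(\R)$ by
\begin{align*}
e_{x,y}(\kappa_\eta^{-1}(w))&=\sqrt{\frac{\pi}{\lambda y}}\,(w+i)\,\Phi\Big(\frac{w-\lambda x}{\lambda y}\Big),\\
(W_{x,y}g)(t)&=\sqrt{\frac y\pi}\;\frac{g(\kappa_\zeta^{-1}(x+yt))}{x+yt+i}.
\end{align*}
The maps $\kappa_\zeta$ and $\kappa_\eta$ take $m$ to $dt/\pi(1+t^2)$, so $W_{x,y}$ is an isometry and $\|e_{x,y}\|=\|\Phi\|$. At each point of $\D$ we have $e_{x,y}=O(\sqrt y/|x|)$. Thus $e_{x,y}\to0$ weakly, and
\begin{equation}\label{weak}
\limsup\|W_{x,y}(C_\psi-B)e_{x,y}\|\leq\|C_\psi-B\|_e\|\Phi\|.
\end{equation}

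For any self-map $\theta$ put $X=\kappa_\eta\circ\theta\circ\kappa_\zeta^{-1}$ and $\omega=(X(x+yt)-\lambda x)/(\lambda y)$, a point of $\overline\Pi$ for almost every $t$. Then
$$
(W_{x,y}C_\theta e_{x,y})(t)=\frac1{\sqrt\lambda}\,\frac{\lambda x+i+\lambda y\omega}{x+yt+i}\,\Phi(\omega)=\sqrt\lambda\,\Phi(\omega)+o(1)
$$
uniformly for $|t|\leq N$, since $\Phi(\omega)$ and $\omega\Phi(\omega)$ are bounded. If $\theta=\psi$, then $\omega=t+R(x+yt)/(\lambda y)$. If $\theta=\beta_{\dd,b}$, then $\omega=t+b/(\lambda y)$. For any other linear-fractional $\theta$ we have $X(w)=\lambda'w+O(1)$ at infinity with $\lambda'\neq\lambda$ (possibly $\lambda'=0$), so that $\omega\to\infty$ and $\Phi(\omega)\to0$ uniformly for $|t|\leq N$. Finally, $f_\beta(\kappa_\zeta^{-1}(x+yt))\to f_\beta(\zeta)$ uniformly for $|t|\leq N$. Substituting in (\ref{weak}) finishes the proof.
\end{proof}

\begin{thm}\label{necessity}
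Let $\psi$ be an analytic self-map of $\D$ with $C_\psi$ in $\A(\F)$. If $\psi$ is an automorphism, then $\psi\in\Sg$. Otherwise $\psi$ satisfies {\rm (i), (ii)} and {\rm (iii)}.
\end{thm}

\begin{proof}
Let $B$ range over the linear-fractional sums supported in $\Sg$. By Lemma~\ref{dense}, $\|C_\psi-B\|_e$ can be made arbitrarily small. If $\psi$ were an automorphism outside $\Sg$, Lemma~\ref{auto} would give $\|C_\psi-B\|_e^2\geq1/|\psi'(1)|$ for every $B$. This proves the first statement, and we assume from now on that $\psi$ is not an automorphism. Condition (i) follows from (\ref{lb1}).

Fix a contact triple $\dd=(\zeta,\eta,\lambda)$ of $\psi$. In the notation of Lemma~\ref{blowup}, put
$$
\epsilon_B=\lambda^{-1/2}\|C_\psi-B\|_e,\qquad q_B(\tau)=\sum_bc_be^{ib\tau}\quad(\tau\geq0).
$$

We first show that the translates of $R$ converge. Use Lemma~\ref{blowup} with $y=1/\lambda$ and $\Phi(w)=1/(w+i)$. The function being subtracted does not depend on $x$, and $\epsilon_B$ is arbitrarily small. Hence the functions
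$$
t\mapsto\frac1{t+i+R(x+t/\lambda)}
$$
satisfy the Cauchy condition in $L^2(-N,N)$ as $|x|\to\infty$, for every $N$. It follows that $R(x+t/\lambda)$ converges in measure on bounded intervals, with respect to the spherical metric, to a function $r(t)$ with values in $\overline\Pi\cup\{\infty\}$. Replacing $x$ by $x+h/\lambda$ shows that for each real $h$ we have $r(t+h)=r(t)$ almost everywhere. So $r$ is almost everywhere equal to a constant $b_0$.

Put $q(\tau)=e^{ib_0\tau}$ if $b_0$ is finite, and $q=0$ if $b_0=\infty$. For any $\Phi\in\mathcal R$, Lemma~\ref{blowup} with $y=1/\lambda$ and bounded convergence now give
$$
\Big\|\Phi(t+b_0)-\sum_bc_b\Phi(t+b)\Big\|_{L^2(\R)}\leq\epsilon_B\|\Phi\|,
$$
where $\Phi(\infty)=0$. The Fourier transform identifies the Hardy space of $\Pi$ with $L^2(0,\infty)$, and translation by $b$ with multiplication by $e^{ib\tau}$. Since $\mathcal R$ is dense and $q-q_B$ is continuous,
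\begin{equation}\label{symbol}
\sup_{\tau\geq0}|q(\tau)-q_B(\tau)|\leq\epsilon_B.
\end{equation}

Next we show that
\begin{equation}\label{atzero}
|1-q_B(0)|\leq\epsilon_B.
\end{equation}
Since $R(w)/w\to0$ along each ray in $\Pi$, we can choose $y_n\to\infty$ so that, with $x_n=ny_n$, we have $R(x_n+iy_n)/y_n\to0$. The functions $R_n(w)=R(x_n+y_nw)/(\lambda y_n)$ have non-negative imaginary part, and $R_n(i)\to0$. The bounded analytic functions $v_n=R_n/(R_n+i)$ satisfy $|v_n|^2\leq\re v_n$, whence
$$
\int_\R|v_n(t)|^2\frac{dt}{\pi(1+t^2)}\leq\re v_n(i)\longrightarrow0.
$$
Thus $R_n\to0$ in measure on bounded intervals. Lemma~\ref{blowup} along the sequence $(x_n,y_n)$ yields $\|\Phi-q_B(0)\Phi\|\leq\epsilon_B\|\Phi\|$, which is (\ref{atzero}).

Now fix $B$ with $\epsilon_B<1/2$. If $b_0=\infty$, then $|q_B(0)|\leq\epsilon_B$ by (\ref{symbol}), contrary to (\ref{atzero}). Suppose that $b_0$ is real, so that $\gamma=\beta_{\dd,b_0}$ is an automorphism. Averaging $(q(\tau)-q_B(\tau))e^{-ib_0\tau}$ over $[0,M]$ and letting $M\to\infty$, we get $|1-c_{b_0}|\leq\epsilon_B$ from (\ref{symbol}). But $\psi\neq\gamma$ and $|\gamma'(\zeta)|=1/\lambda$, so Lemma~\ref{auto} gives $|c_{b_0}|\leq\epsilon_B$, again a contradiction. Hence $b_0$ lies in $\Pi$, and $\psi$ is osculated at $\zeta$ by $\beta_{\dd,b_0}$.

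Finally, suppose that $\dd$ is not admissible. Then $c_b=0$ unless $b$ is real, so $q_B$ is almost periodic, and $q_B(\tau_k)\to q_B(0)$ for some sequence $\tau_k\to\infty$. Since $q(\tau_k)\to0$, inequality (\ref{symbol}) gives $|q_B(0)|\leq\epsilon_B$. This contradicts (\ref{atzero}).
\end{proof}

\section{Approximation by osculating maps}

In this section $\psi$ is any analytic self-map of $\D$, and $S$ is a finite subset of $F(\psi)$ at each point of which $\psi$ is osculated. Our aim is to compute the essential norm of $C_\psi-\sum_{\zeta\in S}C_{\beta_\zeta}$. Condition (\ref{osc}) says nothing about $\psi$ on the exceptional set. We control that set indirectly: for $\alpha$ near $\psi(\zeta)$, the remaining points near $\zeta$ already carry as much of $\mu_\alpha$ as the continuity of $\mu_\alpha(\T)$ allows.

Call a measurable set $G\subset\T$ {\it thick} at $\zeta$ if $|[x,x+1]\setminus\kappa_\zeta(G)|\to0$ as $x\to\pm\infty$. We will use Dini's theorem in the following form. If a net of upper semicontinuous functions $u_\iota\geq0$ on $\T$ decreases pointwise to $u$, then $u$ is upper semicontinuous and $\max u_\iota\to\max u$. This follows from the compactness of the sets $\{u_\iota\geq c\}$.

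We begin with two lemmas.

\begin{lemma}\label{lsc}
Suppose that $G$ is thick at each point of $S$ and that $|\psi|<1$ on $G$. Then the function
$$
\alpha\mapsto\int_Gh_\alpha\,dm+\mu_\alpha^s(S)
$$
is lower semicontinuous on $\T$.
\end{lemma}

\begin{proof}
Let $\alpha_n\to\eta$ with $\alpha_n\neq\eta$. Suppose that $(\zeta,\eta,\lambda)$ is a contact triple of $\psi$ with $\zeta\in S$, and let $I$ be an open arc containing $\zeta$. We claim that
\begin{equation}\label{bump}
\liminf_{n\to\infty}\int_{G\cap I}h_{\alpha_n}\,dm\geq\lambda.
\end{equation}
If $a=\kappa_\eta(\alpha)$ and $w=\kappa_\eta(z)$, then $P_z(\alpha)=(1+a^2)\im w/|a-w|^2$. Put $a_n=\kappa_\eta(\alpha_n)$ and $x_n=a_n/\lambda$, so that $|x_n|\to\infty$. By (\ref{remainder}), the integral in (\ref{bump}) equals
$$
\frac1\pi\int_{\kappa_\zeta(G\cap I)-x_n}\frac{1+a_n^2}{1+(x_n+t)^2}\cdot\frac{\im R(x_n+t)}{|\lambda t+R(x_n+t)|^2}\,dt.
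$$
By thickness and (\ref{osc}), the integrand, extended by zero, converges in measure on bounded intervals to $\lambda^2\im b/|\lambda t+b|^2$. This function has integral $\pi\lambda$ over $\R$, so (\ref{bump}) follows from Fatou's lemma.

Surround the points of $S$ that $\psi$ sends to $\eta$ by disjoint open arcs, with union $V$. The corresponding numbers $\lambda$ add up to $\mu_\eta^s(S)$. Using (\ref{bump}) on each arc and Fatou's lemma on $G\setminus V$, we obtain
$$
\liminf_{n\to\infty}\int_Gh_{\alpha_n}\,dm\geq\int_{G\setminus V}h_\eta\,dm+\mu_\eta^s(S).
$$
Now shrink the arcs.
\end{proof}

\begin{lemma}\label{bad}
Under the hypotheses of Lemma~\ref{lsc}, the function $\alpha\mapsto\mu_\alpha^s(\T\setminus S)$ is upper semicontinuous, and
$$
\|\chi_{\T\setminus G}\,C_\psi\|_e^2\leq\max_{\alpha\in\T}\mu_\alpha^s(\T\setminus S).
$$
\end{lemma}

\begin{proof}
For $0<r<1$ put $G_r=G\cup\{|\psi|\leq r\}$ and
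$$
u_r(\alpha)=\mu_\alpha(\T)-\int_{G_r}h_\alpha\,dm-\mu_\alpha^s(S).
$$
By Lemma~\ref{lsc}, applied to $G_r$, the function $u_r$ is upper semicontinuous. As $r\uparrow1$ it decreases to $\mu_\alpha^s(\T\setminus S)$, because $h_\alpha=0$ almost everywhere on $\{|\psi|=1\}$. By Dini's theorem it is enough to prove that $\|\chi_{\T\setminus G}C_\psi\|_e^2\leq\max u_r$ for each $r$.

Let $f$ be a polynomial, and let $U$ be the Poisson integral of $|f|^2$. Then $|f|^2\leq U$ on $\overline\D$, and $U\circ\psi$ is bounded and harmonic. Therefore
\begin{align*}
\int_{\T\setminus G_r}|f\circ\psi|^2dm&\leq U(\psi(0))-\int_{G_r}U\circ\psi\,dm\\
&=\int_\T|f(\alpha)|^2\Big(\mu_\alpha(\T)-\int_{G_r}h_\alpha\,dm\Big)\,dm(\alpha).
\end{align*}
The expression in parentheses equals $u_r(\alpha)$ for all but finitely many $\alpha$. Thus $\|\chi_{\T\setminus G_r}C_\psi\|^2\leq\max u_r$. Since $|\psi|\leq r$ on $G_r\setminus G$, the operator $\chi_{G_r\setminus G}C_\psi$ is Hilbert--Schmidt, and the proof is complete.
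\end{proof}

For $S=\emptyset$ the next theorem is the formula of Cima and Matheson \cite{cm}. In the proof we split the circle according to the pseudohyperbolic distance between two symbols, a device familiar from \cite{moor} and \cite{km}.

\begin{thm}\label{formula}
Let $\psi$ be an analytic self-map of $\D$ which is osculated at each point of a finite set $S\subset F(\psi)$. Then $\alpha\mapsto\mu_\alpha^s(\T\setminus S)$ is upper semicontinuous, and
$$
\Big\|C_\psi-\sum_{\zeta\in S}C_{\beta_\zeta}\Big\|_e^2=\max_{\alpha\in\T}\mu_\alpha^s(\T\setminus S).
$$
\end{thm}

\begin{proof}
The lower bound follows from (\ref{lb1}), since in this case $Z\subset S$. For the upper bound, fix $0<\delta<1/2$ and disjoint open arcs $I_\zeta\ni\zeta$, $\zeta\in S$. With $R$ and $b$ as in (\ref{osc}) at the point $\zeta$, put
$$
G_\zeta=I_\zeta\cap\kappa_\zeta^{-1}\big(\{t\in\R:|R(t)-b|<\delta|R(t)-\overline b|\}\big),\qquad G=\bigcup_{\zeta\in S}G_\zeta.
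$$
The set $G_\zeta$ is thick at $\zeta$. For $\xi\in G_\zeta$, the points $\psi(\xi)$ and $\beta_\zeta(\xi)$ lie in $\D$ at pseudohyperbolic distance less than $\delta$. Write
\begin{equation}\label{split}
C_\psi-\sum_{\zeta\in S}C_{\beta_\zeta}=\chi_{\T\setminus G}C_\psi+\sum_{\zeta\in S}\chi_{G_\zeta}(C_\psi-C_{\beta_\zeta})-\sum_{\zeta\in S}\chi_{\T\setminus G_\zeta}C_{\beta_\zeta}.
\end{equation}
Lemma~\ref{bad} gives the asserted semicontinuity and bounds the first term on the right. Applied to the map $\beta_\zeta$ and the sets $\{\zeta\}$ and $G_\zeta$, it also shows that each operator in the last sum is compact.

If $z,z'\in\D$ are at pseudohyperbolic distance less than $\delta$, Harnack's inequality gives $|P_z-P_{z'}|\leq4\delta P_z$. With $f$ and $U$ as in the last proof, it follows that $|f(z)-f(z')|^2\leq16\delta^2U(z)$. Hence
$$
\sum_{\zeta\in S}\int_{G_\zeta}|f\circ\psi-f\circ\beta_\zeta|^2dm\leq16\delta^2U(\psi(0))\leq16\delta^2\,\frac{1+|\psi(0)|}{1-|\psi(0)|}\,\|f\|^2.
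$$
So the middle term in (\ref{split}) has norm $O(\delta)$, and we let $\delta\to0$.
\end{proof}

\begin{cor}\label{series}
If $\psi$ satisfies {\rm (ii)}, then, along the net of finite sets $S\subset F(\psi)$,
$$
\lim_S\Big\|C_\psi-\sum_{\zeta\in S}C_{\beta_\zeta}\Big\|_e^2=\max_{\alpha\in\T}\mu_\alpha^{sc}(\T).
$$
\end{cor}

\begin{proof}
All atoms of $\mu_\alpha$ lie in $F(\psi)$, so $\mu_\alpha^s(\T\setminus S)$ decreases to $\mu_\alpha^{sc}(\T)$. Apply Theorem~\ref{formula} and Dini's theorem.
\end{proof}

\section{Linear-fractional maps}

We now show that the osculating maps of a symbol satisfying (iii) induce operators in $\C(\F)$. For one non-automorphism generator this is contained in \cite[Theorem 5]{kmm2} and \cite[Section 3]{q}. As in those papers, we use analytic dependence on a translation parameter. An argument of M\"untz type lets us do without a description of the quotient algebra.

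Reflection in $\T$ corresponds under $\kappa_\zeta$ to complex conjugation. So if $\dd=(\zeta,\eta,\lambda)$, the Krein adjoint of $\beta_{\dd,b}$ is
\begin{equation}\label{krein}
\kappa_\zeta^{-1}\circ\big((\kappa_\eta-\overline b)/\lambda\big),
\end{equation}
which has the {\it reversed} triple $(\eta,\zeta,1/\lambda)$. The Krein adjoint of an automorphism is its inverse. Taking Krein adjoints is an involution which reverses composition, so it preserves $\Sg$. Under composition, triples $(\zeta,\xi,\lambda)$ and $(\xi,\eta,\lambda')$ combine to give $(\zeta,\eta,\lambda\lambda')$. A composition of linear-fractional self-maps is an automorphism only if every factor is. Thus the admissible triples are the products of finite chains of contact triples of members of $\F$ and their reverses, in which at least one link comes from a non-automorphism. Likewise, the automorphisms in $\Sg$ form the group generated by the automorphisms in $\F$.

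\begin{lemma}\label{semigroup}
If $\beta\in\Sg$, then $C_\beta\in\C(\F)$.
\end{lemma}

\begin{proof}
It suffices to treat $\beta=\sigma_\varphi$ with $\varphi\in\F$. If $\varphi$ is an automorphism, then $C_\beta=C_\varphi^{-1}$, and unital $C^*$-subalgebras are closed under inversion. If $\|\varphi\|_\infty<1$, then $\beta$ has no contact triple either, and $C_\beta$ is compact. Otherwise $\varphi$ is a non-automorphism with a contact triple $(\zeta,\eta,\lambda)$, and $C_\varphi^*\equiv\lambda C_\beta$ by \cite[Theorem 3.1]{kmm}.
\end{proof}

\begin{thm}\label{linfrac}
If $\dd$ is admissible, then $C_{\beta_{\dd,b}}\in\C(\F)$ for every $b\in\Pi$.
\end{thm}

\begin{proof}
Let $\dd=(\zeta,\eta,\lambda)$ and write $E(b)=C_{\beta_{\dd,b}}$. There is $b_0\in\Pi$ with $\beta=\beta_{\dd,b_0}$ in $\Sg$. By (\ref{krein}), $\kappa_\eta\circ\beta\circ\sigma_\beta=\kappa_\eta+2i\im b_0$. Composing $\beta$ on the left with the iterates of $\beta\circ\sigma_\beta$, we see that $\Sg$ contains $\beta_{\dd,b_n}$ for $b_n=b_0+2ni\im b_0$, $n\geq0$. So $E(b_n)\in\C(\F)$ by Lemma~\ref{semigroup}.

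Since $\beta_{\dd,b}(0)=\kappa_\eta^{-1}(b+\lambda i)$, Littlewood's inequality gives
$$
\|E(b)\|^2\leq\frac4{1-|\beta_{\dd,b}(0)|^2}=\frac{|b+(\lambda+1)i|^2}{\lambda+\im b}.
$$
Also $(E(b)f)(z)$ is holomorphic in $b$ for each $f\in H^2$ and $z\in\D$. Being locally bounded, $E$ is holomorphic in the weak operator topology, and hence in norm \cite[Theorem 3.10.1]{HP}.

Let $\ell$ be a bounded linear functional on the algebra of bounded operators which annihilates $\C(\F)$. Then $\ell(E(b))/(b+(\lambda+1)i)$ is a bounded holomorphic function on $\Pi$ that vanishes at every $b_n$. Since $\sum\im b_n/(1+|b_n|^2)=\infty$, the Blaschke condition fails and the function vanishes identically. The Hahn--Banach theorem completes the proof.
\end{proof}

\section{Arbitrary self-maps}

We can now put the pieces together.

\begin{thm}\label{main}
Let $\F$ be any set of linear-fractional self-maps of $\D$, and let $\psi$ be an analytic self-map of $\D$ which is not an automorphism. The following are equivalent:
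\begin{itemize}
\item[(a)] $C_\psi$ lies in $\C(\F)$.
\item[(b)] $C_\psi$ lies in $\A(\F)$.
\item[(c)] No Clark measure of $\psi$ has a singular continuous part, and at each point of $F(\psi)$ the map $\psi$ is osculated and has an admissible contact triple.
\end{itemize}
In this case $F(\psi)$ is countable, and
\begin{equation}\label{expansion}
[C_\psi]=\sum_{\zeta\in F(\psi)}[C_{\beta_\zeta}],
\end{equation}
the series converging unconditionally in the Calkin algebra.

If instead $\psi$ is an automorphism, each of {\rm (a)} and {\rm (b)} holds exactly when $\psi$ belongs to the group generated by the automorphisms in $\F$.
\end{thm}

\begin{proof}
Clearly (a) implies (b), and (b) implies (c) by Theorem~\ref{necessity}. Assume (c). Corollary~\ref{series} gives (\ref{expansion}). Each term is non-zero by Lemma~\ref{radial}, so there are only countably many. By Theorem~\ref{linfrac} each $C_{\beta_\zeta}$ lies in $\C(\F)$, which is closed and contains $\K$. This proves (a). The statement about automorphisms follows from Theorem~\ref{necessity} and Lemma~\ref{semigroup}.
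\end{proof}

We record several consequences. The first sharpens \cite[Theorem 1]{kmm2}, which says for the algebras considered there that a member $C_\psi$ with $F(\psi)$ empty is compact.

\begin{cor}\label{distance}
If $\psi$ satisfies {\rm (ii)} and {\rm (iii)}, then
$$
\dist(C_\psi,\C(\F))^2=\dist(C_\psi,\A(\F))^2=\max_{\alpha\in\T}\mu_\alpha^{sc}(\T).
$$
In particular, if $F(\psi)$ is empty, both distances equal $\|C_\psi\|_e$.
\end{cor}

\begin{proof}
Lemma~\ref{dense} and (\ref{lb1}) bound the distance to $\A(\F)$ from below. Corollary~\ref{series} and Theorem~\ref{linfrac} bound the distance to $\C(\F)$ from above. For the last assertion use Theorem~\ref{formula} with $S=\emptyset$.
\end{proof}

Compactness of the difference of two arbitrary composition operators on $H^2$ has been characterized by Carleson measure conditions \cite{ccky}, \cite{cckp}. When one of the symbols is linear-fractional, we obtain an explicit criterion.

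\begin{cor}\label{difference}
Let $\beta$ be a linear-fractional non-automorphism with contact triple $(\zeta,\eta,\lambda)$. Then $C_\psi\equiv C_\beta$ if and only if $\zeta\in F(\psi)$, the map $\beta$ osculates $\psi$ at $\zeta$, and every $\mu_\alpha^s$ is carried by $\{\zeta\}$.
\end{cor}

\begin{proof}
Sufficiency follows from Theorem~\ref{formula}. If $C_\psi\equiv C_\beta$, then by the first assertion of Lemma~\ref{radial} the Clark measures of $\psi$ and $\beta$ have the same singular parts. So $\psi$ is a non-automorphism with the same contact triple as $\beta$. Apply Theorem~\ref{necessity} with $\F=\{\beta\}$. Inequality (\ref{symbol}) with $B=C_\beta$ identifies the osculating map as $\beta$.
\end{proof}

We turn to a single generator $\varphi$. If $\varphi$ is an automorphism or $\|\varphi\|_\infty<1$, no triple is admissible, and a non-automorphism $\psi$ has $C_\psi$ in $\C(\{\varphi\})$ only when $C_\psi$ is compact. The next result covers the remaining cases, and its first part answers the question of \cite{kmm2}. In the proof and in the examples we use the following remark. If $\im(\kappa_\eta\circ\psi)$ is bounded below by a positive constant, then $P_{\psi(z)}(\alpha)$ is bounded in $z$ for each $\alpha\neq\eta$. So $\mu_\alpha^s=0$ for $\alpha\neq\eta$, while $\mu_\eta$ is the measure representing $\im(\kappa_\eta\circ\psi)$.

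\begin{cor}\label{single}
Let $\varphi$ be a linear-fractional non-automorphism with contact triple $(\zeta,\eta,s)$, and let $\psi$ be an analytic self-map of $\D$ other than the identity.
\begin{itemize}
\item[(1)] Suppose $\zeta\neq\eta$. Then $C_\psi\in C^*(C_\varphi,\K)$ if and only if every $\mu_\alpha^s$ is carried by $\{\zeta,\eta\}$, and at each point of $F(\psi)$ the map $\psi$ is osculated and has one of the contact triples
$$
(\zeta,\eta,s),\quad(\eta,\eta,1),\quad(\eta,\zeta,1/s),\quad(\zeta,\zeta,1).
$$
The cosets $[C_\psi]$ which arise are exactly $0$, the cosets $[C_\beta]$, and the sums $[C_\beta]+[C_{\beta'}]$. Here $\beta$ and $\beta'$ are linear-fractional non-automorphisms with triples from the list, and in a sum their triples are the first two or the last two.
\item[(2)] Suppose $\zeta=\eta$. Then $C_\psi\in C^*(C_\varphi,\K)$ if and only if $C_\psi$ is compact or $\psi$ satisfies the conditions of Corollary~\ref{difference} for some $\beta$ with contact triple $(\zeta,\zeta,s^n)$, $n\in\mathbb Z$.
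\end{itemize}
\end{cor}

\begin{proof}
The listed triples are the products of chains of $(\zeta,\eta,s)$ and its reverse, so both criteria follow from Theorem~\ref{main}. It remains to identify the cosets in (1). By (\ref{expansion}), $[C_\psi]$ is a sum of at most two terms, one for each point of $F(\psi)\subset\{\zeta,\eta\}$. As observed in the proof of \cite[Theorem 2]{kmm2}, the two pairings not listed are impossible: $\psi\circ\psi$ would fix $\zeta$ and $\eta$ with angular derivative one, and so would be the identity.

To realize the listed sums, let $\dd_j=(\zeta_j,\alpha,\lambda_j)$ and $b_j\in\Pi$ for $j=1,2$, with $\zeta_1\neq\zeta_2$. Any two points of $\Pi$ lie on the boundary of a closed disk contained in $\Pi$. So there is a linear-fractional or constant map $H:\overline\D\to\Pi$ with
$$
H(\zeta_1)=b_1-\lambda_2\kappa_{\zeta_2}(\zeta_1),\qquad H(\zeta_2)=b_2-\lambda_1\kappa_{\zeta_1}(\zeta_2).
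$$
Define $\psi$ by $\kappa_\alpha\circ\psi=\lambda_1\kappa_{\zeta_1}+\lambda_2\kappa_{\zeta_2}+H$. Its only non-zero singular part is $\mu_\alpha^s=\lambda_1\delta_{\zeta_1}+\lambda_2\delta_{\zeta_2}$, and its remainder at $\zeta_j$ tends to $b_j$ at infinity. By Theorem~\ref{formula}, $C_\psi\equiv C_{\beta_{\dd_1,b_1}}+C_{\beta_{\dd_2,b_2}}$.
\end{proof}

We close with two examples. In both, $\psi$ is specified by $\Psi=\kappa_1\circ\psi\circ\kappa_1^{-1}$, and $\rho$ is the parabolic map corresponding to $w+i$. We let $\varphi$ be any linear-fractional non-automorphism with $|\varphi(1)|=1$, so that $C_\rho\in C^*(C_\varphi,\K)$.

\begin{example}
For a finite positive measure $\nu$ on $\R$, let
$$
\Psi(w)=w+i+Q(w),\qquad Q(w)=\frac1\pi\int_\R\frac{d\nu(t)}{t-w}.
$$
By Kolmogorov's weak type inequality, $\{t\in\R:|Q(t)|>\delta\}$ has finite measure for each $\delta>0$. So $\rho$ osculates $\psi$ at $1$. We have $\mu_\alpha^s=0$ for $\alpha\neq1$, and $\mu_1^s$ is $\delta_1$ plus the image under $\kappa_1^{-1}$ of $d\nu^s(t)/\pi(1+t^2)$, where $\nu^s$ is the singular part of $\nu$.

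If $\nu$ is absolutely continuous, then $C_\psi\equiv C_\rho$, and so $C_\psi\in C^*(C_\varphi,\K)$. Choose the density of $\nu$ to be essentially unbounded on every interval. Then $1$ is in the essential range of $\psi$ on every arc. So $|\psi|$ has essential supremum one on every arc, and $\psi$ is continuous on no arc.

If $\nu\neq0$ is singular continuous, then (ii) and (iii) hold but (i) fails. By Corollary~\ref{distance}, the square of the distance from $C_\psi$ to $C^*(C_\varphi,\K)$ is $\int d\nu(t)/\pi(1+t^2)$.

If $\nu=\sum_{n\geq1}2^{-n}\delta_n$, then $F(\psi)$ consists of $1$ and the points $\kappa_1^{-1}(n)$. At each of the latter, $\psi$ is analytic and has order of contact two. Let $\F$ consist of the three maps corresponding to $w+1$, $i-1/(\pi w)$ and $w/2+i$. Applying in turn $w-n$, the second map, and $n$ copies of the third gives a non-automorphism in $\Sg$ with the same polar part as $\Psi$ at $n$. Thus (iii) holds and $C_\psi\in\C(\F)$. The series (\ref{expansion}) can therefore be infinite even when $\F$ is finite.
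\end{example}

\begin{example}
Let $\Theta$ be the Blaschke product in $\Pi$ with zeros $\pm n^{2/3}+i$, $n\geq1$, and let
$$
\Psi(w)=w+i+\tfrac12\Theta(w).
$$
Then $\psi$ is continuous on $\overline\D$ and analytic across $\T\setminus\{1\}$, where $|\psi|<1$. Its Clark measures have the same singular parts as those of $\rho$, and $(1-|\psi|^2)/|1-\psi|^2$ lies between $1/2$ and $3/2$ on $\T\setminus\{1\}$.

For $w=x+iy$ in $\Pi$, at least $(y+1)\sqrt{|w|}-1$ of the zeros have real part within $y+1$ of $x$. Each of them contributes to $|\Theta(w)|^2$ a factor of at most $1-2y/(y+1)^2$. Hence
$$
|\Theta(w)|\leq2\exp\Big(-\frac y{y+1}\sqrt{|w|}\Big),
$$
and $\psi-\rho$ vanishes to infinite order at $1$ within every horodisk at $1$. Nevertheless $\psi$ is not osculated at $1$. If (\ref{osc}) held for the bounded function $R=i+\Theta/2$, the Poisson formula would give $b=\lim_{x\to\infty}R(x+i)=i$, whereas $|R-i|=1/2$ on $\R$. By Theorem~\ref{main}, $C_\psi$ does not lie in $\A(\F)$ for any $\F$.
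\end{example}

\end{document}
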